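\documentclass[11pt]{article}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\KK}{\mathfrak K}
\newcommand{\Lo}{\mathcal L}
\newcommand{\BB}{\mathbf B}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{lmm}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rmk}{Remark}

\title{Generalized Plane Waves for equations of any order:\\ minimal bases and optimal $hp$ interpolation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Plane Waves (GPWs) are exponentials of polynomials that solve a variable coefficient equation to high order at one point. Imbert-G\'erard and Sylvand proved that $2n+1$ of them approximate at order $n+1$ the solutions of a non-degenerate second order equation in the plane. They left open the case of higher order equations and the behavior of the constant. We first treat any order $M$ and any dimension $d$: we characterize the admissible sets of wave vectors, whose minimal size is $\binom{n+d}{d}-\binom{n+d-M}{d}$. We then consider elliptic operators with analytic coefficients on convex elements of small size $h$. With a new normalization, a minimal set of GPWs approximates every $H^s$ solution in $H^t$ at the rate $(h/n)^{s-t}$, with a constant independent of $h$ and $n$, and no space of the same dimension has a better rate. The original normalization gives the rate $(h\log n/n)^{s-t}$, and this logarithm cannot be removed in general. The optimal rate also holds for polynomial quasi-Trefftz spaces, and for harmonic polynomials on every bounded convex domain.
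\end{abstract}

\section{Introduction}
A Trefftz method discretizes a boundary value problem with functions that solve the partial differential equation (PDE) inside each mesh element. For time-harmonic waves in a homogeneous medium the usual choice is plane waves (PWs), see \cite{CD} and the survey \cite{survey}. Variable coefficients rarely allow for explicit solutions. Imbert-G\'erard and Despr\'es \cite{IGD} therefore proposed Generalized Plane Waves $\varphi=e^P$, where the polynomial $P$ is a linear phase corrected so that the residual vanishes to some order $q$ at the center of the element. Their interpolation properties were established for the Helmholtz equation in \cite{IG15}.

Our starting point is Theorem 1 of Imbert-G\'erard and Sylvand \cite{IGS}. For an operator of order $M=2$ in dimension $d=2$ whose principal symbol is a non-degenerate quadratic form, it shows that $p=2n+1$ GPWs with $q\geq n-1$ approximate any smooth solution with an error $O(h^{n+1})$. Two questions are raised there: the necessary and sufficient condition on $p$ when $M>2$, and the behavior of the constant, which depends on $n$.

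Later work covers amplitude-based GPWs \cite{amp} and non-degenerate second order operators in three dimensions \cite{three}. Fontana and Imbert-G\'erard \cite{FIG} give an abstract construction of GPWs in any order and dimension. To our knowledge, the approximation theorems available for GPWs concern $M=2$ and the limit $h\to0$ at fixed $n$. Polynomial quasi-Trefftz spaces are understood for all $M$ and $d$ by \cite{IMPS}. The error bound given there is a Taylor remainder, so that convergence as $n\to\infty$ requires an analytic solution. An abstract error analysis for related methods is developed in \cite{LLSV}.

For solutions of finite Sobolev regularity, rates in $n$ are known for exact Trefftz spaces. Melenk \cite{Mel} obtained $(\log n/n)^{s-t}$ for generalized harmonic polynomials on convex plane domains. For harmonic polynomials and PWs in three dimensions, Moiola, Hiptmair and Perugia \cite{MHP} obtained a rate $n^{-\lambda(s-t)}$ with an unspecified exponent $\lambda>0$ depending on the domain; see also \cite{BBL}.

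This article answers both questions of \cite{IGS}, the second one for elliptic operators with analytic coefficients. Theorem \ref{thm:h} gives the condition on the wave vectors for all $M$ and $d$. Theorem \ref{thm:hp}, the main result, shows that with the smallest possible $p$ and $q$ one can achieve
\begin{equation}\label{eq:goal}
\|u-u_a\|_{H^t(K)}\leq C\Big(\frac hn\Big)^{s-t}\|u\|_{H^s(K)},\qquad 0\leq t\leq s\leq n+1,
\end{equation}
for every solution $u$ on a small convex element $K$. The solution is not assumed to extend beyond $K$. The steps are the following.
\begin{enumerate}
\item Construction and normalization
\begin{enumerate}
\item Describe a GPW by its Cauchy data (Section \ref{sec:constr}).
\item Choose these data, in a family that contains the choice of \cite{IGS} (Section \ref{sec:norm}).
\end{enumerate}
\item Interpolation properties
\begin{enumerate}
\item Match Taylor expansions at a fixed order (Subsection \ref{ssec:fixed}).
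\item Track the constant in a reference case, that of holomorphic solutions (Subsection \ref{ssec:ref}).
\item Approximate a general solution by holomorphic ones, at a controlled cost (Subsection \ref{ssec:runge}).
\item Deduce \eqref{eq:goal} (Subsection \ref{ssec:hp}) and prove that it is sharp (Section \ref{sec:tests}).
\end{enumerate}
\end{enumerate}
Step 2(c) is a quantitative Runge theorem. Results of this kind are proved in \cite{RS,DK}, and are used in \cite{CC} to derive convergence rates for the Helmholtz equation in polygons. Balancing an error $\mu^{-s}$ against a cost $e^{C\mu}$ is familiar from quantitative forms of Holmgren's theorem \cite{John,LL}. Here the optimal exponent comes from a direct construction, which smooths a residual along hyperplanes that avoid $K$.

The center of the element is placed at the origin.
\begin{dfn}
For $d\geq2$, $M\geq2$ and complex-valued functions $\alpha_\beta$ defined near $0\in\R^d$, we set
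$$\Lo:=\sum_{|\beta|\leq M}\alpha_\beta(x)\partial^\beta,\qquad \sigma(\xi):=\sum_{|\beta|=M}\alpha_\beta(0)\xi^\beta .$$
An $(h,\rho)$-element is an open convex set $K$ with $B_{\rho h}\subset K\subset B_h$, where $B_r=\{x\in\R^d,|x|<r\}$.
\end{dfn}
The construction and the approximation at a fixed order rest on one assumption.
\begin{hyp}\label{hyp1}
For a given integer $q\geq1$ the $\alpha_\beta$ are $\mathcal C^{q-1}$ near $0$, and $\sigma(e_1)\neq0$.
\end{hyp}
A rotation gives $\sigma(e_1)\ne0$ as soon as $\sigma\not\equiv0$. The estimates that are uniform in $n$ use a stronger assumption.
\begin{hyp}\label{hyp2}
The $\alpha_\beta$ are analytic near $0$, and $\sigma$ is elliptic: $\sigma(\xi)\neq0$ for $\xi\in\R^d\setminus\{0\}$.
\end{hyp}
Examples are the Helmholtz operator with a coefficient of any sign, its anisotropic and subsonic convected versions, and plate operators, all in analytic media.

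We write $\PP_n$ for the complex polynomials of degree at most $n$, $f_\beta$ for the Taylor coefficients of $f$ at $0$, and $T_nf$ for its Taylor polynomial, with $T_n=0$ if $n<0$. Sobolev indices are integers. The ball of radius $r$ in $\C^d$ is $\BB_r$, and $\|F\|_r:=\sup_{\BB_r}|F|$. For a vector $c$ we set $|c|_1:=\sum|c_l|$. If $F$ is holomorphic, Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
|\partial^\beta F(0)|\leq|\beta|!\,(\sqrt d/r)^{|\beta|}\|F\|_r,\qquad
|F-T_mF|(x)\leq2(|x|/r)^{m+1}\|F\|_r\quad\text{on }\BB_{r/2}.
\end{equation}

\section{Construction of a GPW}\label{sec:constr}
Hypothesis \ref{hyp1} is assumed from now on. The phase of a GPW has degree at most
$$D:=q+M-1 .$$
As in \cite{IGS}, the coefficients of index $\beta$ with $\beta_1<M$ are free. Let $\mathcal F_n:=\{\beta\in\N^d,\ |\beta|\leq n,\ \beta_1<M\}$, and let $\FF_n$ be the span of the corresponding monomials. For $n\geq M$ its dimension is
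$$N_n:=\binom{n+d}{d}-\binom{n+d-M}{d},$$
which is of order $n^{d-1}$, and equals $Mn-M(M-3)/2$ if $d=2$. We denote by $\Pi$ the map that deletes from a power series all the monomials divisible by $x_1^M$. Thus $\Pi f$ encodes the Cauchy data of $f$ on $\{x_1=0\}$.

\subsection{A triangular linear system}
For $n\leq D$ the polynomial quasi-Trefftz space is
$$\KK_n:=\{f\in\PP_n,\ T_{n-M}\Lo f=0\}.$$
Since $T_{n-M}\Lo u$ depends only on $T_nu$, this space contains $T_nu$ for every $\mathcal C^n$ solution $u$. The next lemma is the recursion of \cite{IMPS}.
\begin{lmm}\label{lm:tri}
Let $n\leq D$, $F\in\FF_n$ and $G\in\PP_{n-M}$. Exactly one $f\in\PP_n$ satisfies $\Pi f=F$ and $T_{n-M}\Lo f=G$. In particular $\Pi:\KK_n\to\FF_n$ is bijective. If $F=0$, each $f_\beta$ is a linear combination of the $G_\gamma$ with $|\gamma|\leq|\beta|-M$, with weights depending only on $\Lo$.
\end{lmm}
\begin{proof}
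The coefficient of $x^\gamma$ in $\Lo f$ is $\sigma(e_1)\frac{(\gamma_1+M)!}{\gamma_1!}f_{\gamma+Me_1}$ plus a combination of other $f_\beta$. These satisfy either $|\beta|<|\gamma|+M$, or $|\beta|=|\gamma|+M$ and $\beta_1<\gamma_1+M$. Ordered by $|\gamma|$ and then by $\gamma_1$, the system is triangular with a non-zero diagonal.
\end{proof}

\subsection{From the linear system to the phase}
Exponentiation turns the non-linear system for the phase into the system of Lemma \ref{lm:tri}.
\begin{prop}\label{pr:gpw}
Let $Q\in\PP_D$ with $Q(0)=0$. Exactly one $P\in\PP_D$ satisfies $\Pi P=\Pi Q$ and $T_{q-1}\Lo e^P=0$. It is $P=T_D\log f$, where $f\in\KK_D$ is defined by $\Pi f=\Pi T_De^Q$. Moreover $T_De^P=f$.
\end{prop}
\begin{proof}
The map $P\mapsto T_De^P$ is a bijection from $\{P\in\PP_D,P(0)=0\}$ onto $\{f\in\PP_D,f(0)=1\}$, with inverse $T_D\log$. Both maps preserve congruence modulo $x_1^M$. The conditions on $P$ are therefore equivalent to $\Pi f=\Pi T_De^Q$ and $f\in\KK_D$, and Lemma \ref{lm:tri} applies.
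\end{proof}
For $d=2$ this $P$ is the output of Algorithm 1 in \cite{IGS}, the prescribed values being the coefficients of $\Pi Q$.

\section{Normalization}\label{sec:norm}
It remains to choose $Q$ for each basis function. It will depend on a wave vector, and on a parameter $\eps\in[0,1]$ shared by the whole set.

\subsection{Higher order terms}
Let $g(\tau):=(1-\eps\tau)^{-1/\eps}$, with $g(\tau):=e^\tau$ if $\eps=0$, and let $\omega_k:=g^{(k)}(0)=\prod_{0\le j<k}(1+j\eps)$. Since $\max(1,\eps(j+1))\leq1+j\eps\leq j+1$,
\begin{equation}\label{eq:omega}
k\mapsto k!/\omega_k\ \text{ is non-decreasing, and }\ 1\leq k!/\omega_k\leq\min(k!,\eps^{-k}).
\end{equation}
\begin{dfn}\label{df:V}
Let $\Lambda=\{\lambda_1,\dots,\lambda_p\}\subset\C^d$. We denote by $\varphi_l=e^{P_l}$ the GPW given by Proposition \ref{pr:gpw} for
$$Q_l(x):=T_D\log g(\lambda_l\cdot x)=\sum_{k=1}^D\frac{\eps^{k-1}}{k}(\lambda_l\cdot x)^k,$$
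and by $\V$ the span of $\varphi_1,\dots,\varphi_p$.
\end{dfn}
For every $\eps$ the phase is $\lambda_l\cdot x$ plus higher order terms. For $\eps=0$ the free higher order coefficients vanish, which is the normalization of \cite{IGS}. By Proposition \ref{pr:gpw},
\begin{equation}\label{eq:free}
\partial^\beta\varphi_l(0)=\omega_{|\beta|}\lambda_l^\beta\qquad\text{for all }\beta\in\mathcal F_D .
\end{equation}
These numbers do not depend on the coefficients of the operator. This is why no structure is needed on $\sigma$.

\subsection{Wave vectors}
\begin{dfn}
The set $\Lambda$ is $n$-determining if no non-zero element of $\FF_n$ vanishes on it. For $A\geq1$, it is $(n,A)$-regular if $|\lambda_l|\leq A$ for all $l$ and $\sum_\beta|f_\beta|\leq A^{n+1}\max_\Lambda|f|$ for all $f\in\FF_n$.
\end{dfn}
A regular set is determining, and a determining set has at least $N_n$ points. If $\Lambda$ is $(n,A)$-regular, then for any numbers $b_\beta$ the Hahn--Banach theorem, applied to $f|_\Lambda\mapsto\sum f_\beta b_\beta$, gives $c\in\C^p$ with
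\begin{equation}\label{eq:moments}
\sum_lc_l\lambda_l^\beta=b_\beta\quad(\beta\in\mathcal F_n),\qquad|c|_1\leq A^{n+1}\max|b_\beta| .
\end{equation}

In the plane, let $\Gamma$ be a non-degenerate quadratic form with $\Gamma(e_1)\neq0$, and let the matrix $\mathsf G$ satisfy $\Gamma(\mathsf G\eta)=\eta_1^2+\eta_2^2$. For $\kappa\in\C^*$ the conic $\{\Gamma=-\kappa^2\}$ is parametrized by
$$\lambda_\kappa(\theta):=\ii\kappa\,\mathsf G(\cos\theta,\sin\theta)^T,\qquad\theta\in\C .$$
In \cite{IGS}, $\sigma=\Gamma^{M/2}$ and all the wave vectors lie on one such conic. For $M>2$ several conics are needed.
\begin{lmm}\label{lm:conics}
Let $d=2$, $M$ be even and $n\geq M$. If $M>2$, no subset of one conic is $n$-determining. If $\kappa_j^2$, $0\leq j<M/2$, are distinct and non-zero, any choice of $2(n-2j)+1$ distinct points on each conic $\{\Gamma=-\kappa_j^2\}$ is an $n$-determining set of $N_n$ points.
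\end{lmm}
\begin{proof}
If $M>2$ then $\Gamma+\kappa^2\in\FF_n$, whence the first claim. Let $f\in\FF_n$ vanish at the chosen points. The trigonometric polynomial $f(\lambda_{\kappa_0}(\theta))$ has degree at most $n$ and $2n+1$ zeros, so it is zero. As $\Gamma+\kappa_0^2$ is irreducible, $f=(\Gamma+\kappa_0^2)\tilde f$. The quotient has degree at most $n-2$, has degree less than $M-2$ in $\xi_1$, and vanishes at the remaining points. After $M/2$ such steps the quotient is zero. The number of points is $\sum_{k<M}(n-k+1)=N_n$.
\end{proof}

Regular sets of minimal size exist in every order and dimension.
\begin{lmm}\label{lm:regular}
For $n\geq M$, each of the following sets has $N_n$ points and is $(n,A)$-regular with $A$ independent of $n$:
\begin{enumerate}
\item[(a)] $\{\ii\kappa\beta/n,\ \beta\in\mathcal F_n\}$, for a fixed $\kappa\in\C^*$;
\item[(b)] any $N_n$ points maximizing $|\det(\lambda_l^\beta)_{l\le N_n,\beta\in\mathcal F_n}|$ on the union of the spheres $\ii\kappa_j\mathbb S^{d-1}$, for fixed $0<\kappa_1<\dots<\kappa_{\lceil M/2\rceil}$;
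\item[(c)] for $d=M=2$, the points $\lambda_\kappa(\theta_l)$ for $2n+1$ equispaced real angles, as in the experiments of \cite{IGS}.
\end{enumerate}
\end{lmm}
\begin{proof}
(a) Let $f\in\FF_n$ and $F(\eta):=f(\ii\kappa\eta/n)$. Newton's forward difference formula reads $F(\eta)=\sum_{\beta\in\mathcal F_n}\Delta^\beta F(0)\prod_j\binom{\eta_j}{\beta_j}$, and $|\Delta^\beta F(0)|\leq2^n\max_\Lambda|f|$. For $k\leq n$, the moduli of the coefficients of $\tau\mapsto\binom{n\tau/(\ii\kappa)}{k}$ add up to at most $(n/|\kappa|+n)^k/k!\leq e^{n(1+1/|\kappa|)}$. The claim follows.

For the other cases, suppose that a bounded set $Z$ contains, for each $\xi'\in\ii[-a,a]^{d-1}$, $M$ points $(\xi_1,\xi')$ at mutual distances at least $a>0$. Then
\begin{equation}\label{eq:Z}
\textstyle\sum_\beta|f_\beta|\leq C^{n+1}\sup_Z|f|\qquad\text{for all }f\in\FF_n .
\end{equation}
Indeed, write $f=\sum_{j<M}\xi_1^jf_j(\xi')$. Lagrange interpolation in $\xi_1$ bounds each $f_j$ on the cube by $C\sup_Z|f|$, and the coefficients of a polynomial of degree $n$ are at most $C^n$ times its maximum on a fixed cube.

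(b) The union of the spheres is such a set $Z$. By \eqref{eq:Z} the maximal determinant is not zero, and Cramer's rule gives $\sup_Z|f|\leq N_n\max_\Lambda|f|$.

(c) The equation $\Gamma(\xi_1,0)=-\kappa^2$ has two distinct roots, so $Z=\{\lambda_\kappa(\theta),|\mathrm{Im}\,\theta|\leq b\}$ is such a set for $b$ large. The Fourier coefficients of $f(\lambda_\kappa(\theta))$ are given by a discrete Fourier transform, so they are at most $\max_\Lambda|f|$. Hence $\sup_Z|f|\leq(2n+1)e^{bn}\max_\Lambda|f|$.
\end{proof}

\section{Interpolation properties}\label{sec:int}
In this section $n\geq M$ and $q\geq n-M+1$, that is $D\geq n$. We often rescale the element to unit size. Setting $u^h(x):=u(hx)$, the equation $\Lo u=0$ becomes $Lu^h=0$, where
$$L:=\sum_{|\beta|\leq M}h^{M-|\beta|}\alpha_\beta(hx)\partial^\beta .$$
For smooth $\alpha_\beta$, the coefficients of $L-\sigma(\partial)$ and their derivatives are $O(h)$ on any fixed ball. The classical tools that we need are stated in Appendix \ref{app:pde}, as Lemmas \ref{lm:CK}, \ref{lm:E} and \ref{lm:ext}.

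\subsection{Interpolation at a fixed order}\label{ssec:fixed}
We begin with a substitute for the Taylor polynomial of a solution that has only Sobolev regularity.
\begin{lmm}\label{lm:BH}
Let $1\leq s\leq D+1$, and let the $\alpha_\beta$ be $\mathcal C^{\max(s-M,0)}$ on $\overline B_{h_0}$, $h_0\leq1$. Let $K$ be an $(h,\rho)$-element with $h\leq h_0$, let $u\in H^s(K)$ solve $\Lo u=0$, and set $S:=h^{-d/2}\|u\|_{H^s(K)}$. There is $\pi\in\KK_{s-1}$ with
$$\|u^h-\pi^h\|_{H^s(K/h)}\leq Ch^sS,\qquad\max|\pi_\beta|\leq CS,$$
where $C$ depends only on $\Lo$, $s$ and $\rho$.
\end{lmm}
\begin{proof}
The Bramble--Hilbert lemma \cite[Lemma 4.3.8]{BS} gives $\pi'\in\PP_{s-1}$ with $|u-\pi'|_{H^j(K)}\leq Ch^{s-j}|u|_{H^s(K)}$ for $j\leq s$. By equivalence of norms on $\PP_{s-1}$ and scaling, $|\partial^\beta\pi'(0)|\leq Ch^{-d/2}\|\partial^\beta\pi'\|_{L^2(B_{\rho h})}\leq CS$. If $s\leq M$ then $\KK_{s-1}=\PP_{s-1}$, and $\pi=\pi'$ is suitable.

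Otherwise let $G:=T_{s-M-1}\Lo\pi'$. We have $\|\Lo\pi'\|_{L^2(K)}=\|\Lo(\pi'-u)\|_{L^2(K)}\leq Ch^{s-M+d/2}S$, and $|\Lo\pi'-G|\leq Ch^{s-M}S$ on $K$. Equivalence of norms gives $|G_\gamma|\leq Ch^{s-M-|\gamma|}S$. Lemma \ref{lm:tri} with $F=0$ provides $\pi''\in\PP_{s-1}$ with $T_{s-M-1}\Lo\pi''=G$ and $|\pi''_\beta|\leq Ch^{s-|\beta|}S$. Take $\pi=\pi'-\pi''$.
\end{proof}

The interpolation property considered in \cite{IGS} is the following:
\begin{equation}\label{eq:IP}
\text{for every $\mathcal C^{n+1}$ solution $u$ near $0$, there is $u_a\in\V$ with }u-u_a=O(|x|^{n+1}).
\end{equation}
\begin{thm}\label{thm:h}
Assume Hypothesis \ref{hyp1}, $n\geq M$, $q\geq n-M+1$ and $\eps\in[0,1]$.
\begin{enumerate}
\item[(a)] $T_n\V=\KK_n$ if and only if $\Lambda$ is $n$-determining. Such a set of $p$ points exists if and only if $p\geq N_n$.
\item[(b)] If $\Lambda$ is $n$-determining, then \eqref{eq:IP} holds. If in addition the $\alpha_\beta$ are $\mathcal C^{n-M+1}$, then for every solution $u\in H^{n+1}(K)$ on a small $(h,\rho)$-element there is $u_a\in\V$ with $\|u-u_a\|_{H^t(K)}\leq Ch^{n+1-t}\|u\|_{H^{n+1}(K)}$ for $0\leq t\leq n+1$. Here $C$ depends only on $\Lo$, $\V$, $n$ and $\rho$.
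\item[(c)] Suppose that the $\alpha_\beta$ are analytic, or that they are $\mathcal C^\infty$ and $\sigma$ is elliptic. Then \eqref{eq:IP} holds only if $\Lambda$ is $n$-determining, and no linear space of dimension less than $N_n$ satisfies \eqref{eq:IP}.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Since $n-M\leq q-1$, we have $T_n\V\subset\KK_n$. By Lemma \ref{lm:tri} and \eqref{eq:free}, $\dim T_n\V$ is the rank of the matrix $(\lambda_l^\beta)_{\beta\in\mathcal F_n,l\leq p}$. This rank is $N_n$ exactly when $\Lambda$ is $n$-determining. Existence follows from Lemma \ref{lm:regular}.

(b) For \eqref{eq:IP}, choose $u_a$ with $T_nu_a=T_nu$. For the second claim, take $\pi$ from Lemma \ref{lm:BH} with $s=n+1$, and let $u_a$ be its image under a fixed right inverse of $T_n:\V\to\KK_n$. Taylor's formula gives $\|u_a^h-\pi^h\|_{H^{n+1}(K/h)}\leq Ch^{n+1}S$, and we scale back.

(c) If solutions have linearly independent Taylor polynomials of degree $n$, their approximants in \eqref{eq:IP} are linearly independent. Both claims thus follow if the Taylor polynomials of solutions fill $\KK_n$. For analytic coefficients this is the Cauchy--Kovalevskaya theorem. In the elliptic case, the $f\in\PP_n$ with $\sigma(\partial)f=0$ form a space of dimension $N_n$, by Lemma \ref{lm:tri}. Take $E$ from Lemma \ref{lm:E}, and $\chi\in\mathcal C_c^\infty(B_2)$ equal to $1$ on $B_1$. The function $f-E(\chi Lf)$ is smooth and annihilated by $L$ in $B_1$, and its Taylor polynomial is $f+O(h)$. For $h$ small these polynomials span a space of dimension $N_n$.
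\end{proof}
By Lemma \ref{lm:conics}, the case $d=M=2$, $\eps=0$ gives back the approximation result of \cite{IGS}. For $d=2$ and $M=4$ one needs $4n-2$ GPWs. Two conics carrying $2n+1$ and $2n-3$ directions are enough, while a single conic fails for every $p$.

\begin{rmk}
The bound on $q$ is sharp. Let the coefficients be analytic, $p=N_n$ and $q\leq n-M$. The operators $\Lo+cx_1^q$, $c\in\C$, have the same GPWs. Their spaces $\KK_n$ are distinct, since a polynomial with $f(0)=1$ lies in at most one of them. As \eqref{eq:IP} forces $T_n\V=\KK_n$, it holds for at most one $c$.
\end{rmk}

\subsection{A reference case: holomorphic solutions}\label{ssec:ref}
Hypothesis \ref{hyp2} is assumed in the rest of this section. The constants $r_0,\vartheta\in(0,1)$ are those of Lemmas \ref{lm:CK} and \ref{lm:ext}. We denote by $\mathcal SF$ the holomorphic solution near $0$ that satisfies $\Pi\mathcal SF=\Pi F$.
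\begin{prop}\label{pr:holo}
For $A\geq1$ there is $C_0\geq2$, depending only on $\Lo$ and $A$, with the following property. Let $\Lambda$ be $(n,A)$-regular, $0\leq m\leq n\leq D$ and $r\leq r_0$. For every bounded holomorphic solution $u$ on $\BB_r$ there is $u_a\in\V$ such that
\begin{equation}\label{eq:holo}
|u-u_a|(x)\leq\Big(1+e^{-D}\frac{m!}{\omega_m}\Big)\Big(\frac{C_0|x|}{r}\Big)^{m+1}\|u\|_r\qquad\text{on }\BB_{r/C_0}.
\end{equation}
\end{prop}
\begin{proof}
Let $\|u\|_r=1$. The constants $C\geq1$ below depend only on $\Lo$ and $A$.

We first compare each GPW with an exact solution. By \eqref{eq:omega}, $|g(\lambda_l\cdot x)|\leq2$ on $\BB_{1/(2A)}$. By Lemma \ref{lm:CK}, the solutions $U_l:=\mathcal S[g(\lambda_l\cdot x)]$ are uniformly bounded on a fixed ball. Since $U_l(0)=1$, we have $|U_l-1|\leq1/2$, hence $|\log U_l|\leq1$, on a smaller fixed ball. Proposition \ref{pr:gpw} gives $P_l=T_D\log U_l$, so by \eqref{eq:cauchy}
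\begin{equation}\label{eq:phiU}
|\varphi_l-U_l|\leq(C|x|)^{D+1}\qquad\text{on }\BB_{1/C}.
\end{equation}

Next apply \eqref{eq:moments} with $b_\beta=\partial^\beta u(0)/\omega_{|\beta|}$ for $|\beta|\leq m$, and $b_\beta=0$ for $m<|\beta|\leq n$. By \eqref{eq:cauchy} and \eqref{eq:omega},
$$|c|_1\leq\frac{m!}{\omega_m}\Big(\frac Cr\Big)^{n+1}.$$
Set $u_a:=\sum c_l\varphi_l$ and $G:=\sum c_lg(\lambda_l\cdot x)$. By construction $\Pi T_nG=\Pi T_mu$. Since $\omega_k/k!\leq\omega_m/m!$ for $k>n$, on $\BB_{1/(2A)}$ we have
$$|G-T_nG|\leq|c|_1\sum_{k>n}\frac{\omega_k}{k!}(A|x|)^k\leq(C|x|/r)^{n+1}.$$
Therefore $u-\sum c_lU_l=\mathcal SF$, where $F:=(u-T_mu)-(G-T_nG)$ satisfies $|F|\leq(C|x|/r)^{m+1}$ on $\BB_{r/C}$. Lemma \ref{lm:CK}, used with the radius $2|x|/\vartheta$, gives the same bound for $\mathcal SF(x)$, with a larger $C$. Finally, if $eC|x|\leq r$, then \eqref{eq:phiU} and $m\leq n\leq D$ give
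$$\Big|\sum_lc_l(\varphi_l-U_l)\Big|\leq\frac{m!}{\omega_m}\Big(\frac{C|x|}r\Big)^{D+1}\leq e^{-D}\frac{m!}{\omega_m}\Big(\frac{eC|x|}r\Big)^{m+1}.$$
Adding the two bounds proves \eqref{eq:holo}.
\end{proof}
The factor $m!/\omega_m$ is the reason for introducing $\eps$. For $\eps=0$ the bound on the $c_l$ is factorial, whereas \eqref{eq:phiU} is only geometric. For $\eps=1$ the factor equals $1$.

\subsection{From general solutions to the reference case}\label{ssec:runge}
Here $K$ has unit size. Extending a solution beyond $K$ creates a residual supported outside $K$. We split it into a small remainder and a sum of pieces, each of which is entire along a family of hyperplanes and vanishes on a half-space containing $K$.
\begin{lmm}\label{lm:split}
Let $K$ be a $(1,\rho)$-element, $s\geq1$, $\mu\geq1$, and let $f\in H^{s-M}(\R^d)$ be supported in $\overline B_2\setminus K$. There are at most $C\mu^d$ smooth functions $f_i$, and unit vectors $\nu_i$, such that:
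\begin{enumerate}
\item[(i)] $f_i$ vanishes on a half-space $\{x\cdot\nu_i\leq a_i\}$ that contains $K$;
\item[(ii)] in orthonormal coordinates $(x_1,x')$ with $x_1=x\cdot\nu_i$, $f_i$ extends continuously to $\R\times\C^{d-1}$, is entire in $x'$, and satisfies $|f_i|\leq C\mu^{M+d}e^{\mu|\mathrm{Im}\,x'|}\|f\|_{H^{-M}}$;
\item[(iii)] $\|f-\sum_if_i\|_{H^{t-M}}\leq C\mu^{t-s}\|f\|_{H^{s-M}}$ for $0\leq t\leq s$.
\end{enumerate}
The constant $C$ depends only on $d$, $M$, $s$ and $\rho$.
\end{lmm}
\begin{proof}
\emph{Kernels.} Let $J:=\max(s,M)$. Choose $\phi\in\mathcal C_c^\infty(1,2)$ with $\int\phi=1$ and $\int\tau^j\phi(\tau)\,d\tau=0$ for $1\leq j<J$. Choose a radial function $\psi$ on $\R^{d-1}$ whose Fourier transform is smooth, supported in the unit ball and equal to $1$ near $0$. For a unit vector $\nu$ set $k_\nu(x):=\phi(x\cdot\nu)\psi(x^\perp)$, where $x^\perp$ is the projection of $x$ on $\nu^\perp$. Then $\hat k_\nu(\xi)=\hat\phi(\xi\cdot\nu)\hat\psi(\xi^\perp)$ is a Schwartz function that depends smoothly on $\nu$, and $\hat k_\nu(\xi)=1+O(|\xi|^J)$ for every $\nu$. So $1-\hat k_\nu(\xi)$ and all its derivatives in $\nu$ are $O(\min(1,|\xi|)^J)$. Extend it to $\nu\in[-\pi,\pi]^d$ as a function of $\nu/|\nu|$ times a cut-off supported near the unit sphere, and expand it in Fourier series. For $|\nu|=1$ we get
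\begin{equation}\label{eq:sep}
1-\hat k_\nu(\xi)=\sum_{j\in\mathbb Z^d}e^{\ii j\cdot\nu}b_j(\xi),\qquad|b_j(\xi)|\leq C(1+|j|)^{-d-1}\min(1,|\xi|)^J .
\end{equation}

\emph{The pieces.} Let $\delta(x):=\dist(x,K)+1/\mu$, and let $\chi_i$ be the functions of Lemma \ref{lm:whitney}, in Appendix \ref{app:geo}. Pick $y_i\in\supp\chi_i\cap(\overline B_2\setminus K)$. By convexity there is a unit vector $\nu_i$ such that $K\subset\{x\cdot\nu_i\leq a_i\}$ with $a_i:=y_i\cdot\nu_i-\dist(y_i,K)$. Define
$$f_i:=\mu^dk_{\nu_i}(\mu\,\cdot)*(\chi_if).$$
The diameter of $\supp\chi_i$ is at most $\delta(y_i)$, so $x\cdot\nu_i\geq a_i-1/\mu$ on this support. The scaled kernel is supported in $\{x\cdot\nu_i>1/\mu\}$, and (i) follows. For (ii), write $f_i(x)=\langle f,\chi_i\,\mu^dk_{\nu_i}(\mu(x-\cdot))\rangle$ and bound the test function in $H^M$. It suffices to note that $|\partial^\beta\chi_i|\leq C\mu^{|\beta|}$, and that $\psi$ is entire with $|\partial^\beta\psi(x')|\leq Ce^{|\mathrm{Im}\,x'|}$.

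\emph{The remainder.} Since $f=\sum\chi_if$, by \eqref{eq:sep} the Fourier transform of $f-\sum f_i$ is
$$\sum_{j}b_j(\xi/\mu)\,\widehat{\Theta_jf}(\xi),\qquad\Theta_j:=\sum_ie^{\ii j\cdot\nu_i}\chi_i .$$
Here $|\partial^\beta\Theta_j|\leq C_\beta\delta^{-|\beta|}$ uniformly in $j$. Set $W(\xi):=(1+|\xi|)^{t-M}\min(1,|\xi|/\mu)^J$. To prove (iii) it is enough to show that $\|W\widehat{\Theta_jf}\|_{L^2}\leq C\mu^{t-s}\|f\|_{H^{s-M}}$.

If $s\geq M$, the Leibniz rule and the Hardy inequality \eqref{eq:hardy} give $\|\Theta_jf\|_{H^{s-M}}\leq C\|f\|_{H^{s-M}}$. Since $J\geq s-t$, we have $W\leq\mu^{t-s}(1+|\xi|)^{s-M}$, and the bound follows.

If $s<M$, we use $|\partial^\beta\Theta_j|\leq C\mu^{|\beta|}$. Multiplication by $\Theta_j$ is then uniformly bounded for the norm $\|(\mu+|\xi|)^{M-s}\hat F\|_{L^2}$, hence also for the dual norm. Therefore
$$\|(\mu+|\xi|)^{s-M}\widehat{\Theta_jf}\|_{L^2}\leq C\|(\mu+|\xi|)^{s-M}\hat f\|_{L^2}\leq C\|f\|_{H^{s-M}}.$$
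Since $J\geq M-t>0$, we have $W\leq C(\mu+|\xi|)^{t-M}\leq C\mu^{t-s}(\mu+|\xi|)^{s-M}$, and the bound follows again.
\end{proof}

A Cauchy problem now removes each piece without changing anything on $K$, and an elliptic problem removes the remainder.
\begin{prop}\label{pr:runge}
For $R\geq3$ there is $h_R>0$, depending only on $\Lo$ and $R$, with the following property. Let $h\leq h_R$, let $K$ be a $(1,\rho)$-element, $s\geq1$, and let $u\in H^s(K)$ solve $Lu=0$. For every $\mu\geq1$ there is a solution of $Lw=0$ in $B_R$ such that
$$\|u-w\|_{H^t(K)}\leq C_1\mu^{t-s}\|u\|_{H^s(K)}\quad(0\leq t\leq s),\qquad\|w\|_{L^2(B_R)}\leq e^{C_1\mu}\|u\|_{H^s(K)},$$
where $C_1$ depends only on $\Lo$, $R$, $s$ and $\rho$.
\end{prop}
\begin{proof}
Let $\|u\|_{H^s(K)}=1$, and let $\tilde u$ be the extension of $u$ described in Appendix \ref{app:geo}. Then $f:=L\tilde u$ is supported in $\overline B_2\setminus K$ and $\|f\|_{H^{s-M}}\leq C$. Take the $f_i$ of Lemma \ref{lm:split}.

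Fix $i$, use the coordinates of (ii), and let $\ell(x)$ be the coefficient of $\partial_1^M$ in $L$ in these coordinates. For $-R<a<R$, let $Z_a$ be the holomorphic solution of $LZ_a=0$ having on $\{x_1=a\}$ the Cauchy data of
$$\frac{(x_1-a)^{M-1}}{(M-1)!}\,\frac{f_i(a,x')}{\ell(a,x')}.$$
If $2Rh\leq\vartheta r_0$, Lemma \ref{lm:CK} applies after rescaling on the ball of center $(a,0)$ and radius $2R/\vartheta$. So $Z_a$ is defined on $\BB_R$, and $\|Z_a\|_R\leq e^{C\mu}$ by (ii). By Montel's theorem and uniqueness, $Z_a$ depends continuously on $a$. We use Duhamel's formula and set
$$z_i(x):=\int_{-R}^{x_1}Z_a(x)\,da,\qquad x\in B_R .$$
On $\{x_1=a\}$ we have $\partial_1^jZ_a=0$ for $j<M-1$. All the derivatives of $z_i$ of order at most $M$ are thus obtained by differentiating under the integral, except that $\partial_1^Mz_i$ has the extra term $f_i/\ell$. Hence $Lz_i=f_i$ in $B_R$. By (i), $Z_a=0$ for $a\leq a_i$, so $z_i=0$ on $K$.

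With $E$ from Lemma \ref{lm:E}, define
$$w:=\tilde u-\sum_iz_i-E\Big(f-\sum_if_i\Big).$$
Then $Lw=0$ in $B_R$ and $\|w\|_{L^2(B_R)}\leq C\mu^de^{C\mu}$. On $K$ we have $u-w=E(f-\sum f_i)$, whose $H^t$ norm is at most $C\mu^{t-s}$ by Lemma \ref{lm:E} and (iii).
\end{proof}

\subsection{The $hp$ estimate}\label{ssec:hp}
The combined effect of $n$, $q$ and $\eps$ is measured by one effective degree. With $1/0=\infty$, it is
$$n_*:=\min\Big\{n,\ \frac{D}{1+\log\min(D,1/\eps)}\Big\}\geq1 .$$
\begin{thm}\label{thm:hp}
Assume Hypothesis \ref{hyp2} and let $A\geq1$. There is $h_0>0$, depending only on $\Lo$ and $A$, with the following property. Let $s\geq1$, $n\geq\max(M,s-1)$, $q\geq n-M+1$ and $\eps\in[0,1]$. Let $\Lambda$ be $(n,A)$-regular, and let $K$ be an $(h,\rho)$-element with $h\leq h_0$. For every $u\in H^s(K)$ with $\Lo u=0$ in $K$, there is $u_a\in\V$ such that
\begin{equation}\label{eq:hp}
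\|u-u_a\|_{H^t(K)}\leq C\Big(\frac h{n_*}\Big)^{s-t}\|u\|_{H^s(K)},\qquad0\leq t\leq s,
\end{equation}
where $C$ depends only on $\Lo$, $A$, $s$ and $\rho$. The same holds with $\KK_n$ in place of $\V$ and $n$ in place of $n_*$.
\end{thm}
\begin{proof}
Let $m:=\max(s-1,\lfloor n_*\rfloor)$, so that $m\leq n$ and $m+1\geq\max(s,n_*)$. If $m\leq n_*$, then \eqref{eq:omega} gives $m!/\omega_m\leq\min(D,1/\eps)^m\leq e^D$. Otherwise $m=s-1$. In both cases the first factor in \eqref{eq:holo} is at most $1+s!$. Set
$$R:=2eC_0/\vartheta,\qquad h_0:=\min(h_R,r_0/R),\qquad S:=h^{-d/2}\|u\|_{H^s(K)} .$$
For holomorphic $F$ we will use the bound $\|F^h\|_{H^s(K/h)}\leq C\|F\|_{2h}$.

We first extract the power of $h$. Take $\pi$ from Lemma \ref{lm:BH} and let $w_0:=\mathcal S\pi$. Then $\|w_0\|_{\vartheta r_0}\leq CS$, and $T_{s-1}w_0=\pi$ by Lemma \ref{lm:tri}. By \eqref{eq:cauchy}, $\|w_0-\pi\|_{2h}\leq Ch^sS$, so
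$$\|u^h-w_0^h\|_{H^s(K/h)}\leq Ch^sS .$$
Since $2C_0h/(\vartheta r_0)\leq1/e$ and $m+1\geq s$, Proposition \ref{pr:holo} with $r=\vartheta r_0$ gives $v_0\in\V$ with
$$\|w_0-v_0\|_{2h}\leq C\Big(\frac{2C_0h}{\vartheta r_0}\Big)^{m+1}S\leq Ch^se^{-(m+1)}S .$$

Next apply Proposition \ref{pr:runge} to $u^h-w_0^h$. We obtain a solution of $\Lo w_1=0$ in $B_{Rh}$ with
$$\|u^h-w_0^h-w_1^h\|_{H^t(K/h)}\leq C\mu^{t-s}h^sS,\qquad\|w_1^h\|_{L^2(B_R)}\leq Ce^{C_1\mu}h^sS .$$
By Lemma \ref{lm:ext}, $w_1$ extends holomorphically to $\BB_{\vartheta Rh}$, where it is bounded by $Ce^{C_1\mu}h^sS$. Proposition \ref{pr:holo} with $r=\vartheta Rh=2eC_0h$ gives $v_1\in\V$ with
$$\|w_1-v_1\|_{2h}\leq Ce^{C_1\mu-(m+1)}h^sS .$$

Choose $\mu:=\max(1,(m+1)/(2C_1))$ and $u_a:=v_0+v_1$. Then
$$\|u^h-u_a^h\|_{H^t(K/h)}\leq C\big(\mu^{t-s}+e^{-(m+1)/2}\big)h^sS\leq Cn_*^{t-s}h^sS .$$
As $\|F\|_{H^t(K)}\leq h^{d/2-t}\|F^h\|_{H^t(K/h)}$, this is \eqref{eq:hp}. For $\KK_n$, take $m=n$ and replace Proposition \ref{pr:holo} by the Taylor estimate in \eqref{eq:cauchy}.
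\end{proof}

With the sets of Lemma \ref{lm:regular}, for which $p=N_n$, the theorem gives the following rates.
$$\begin{array}{|c|c|c|}\hline
\text{Normalization}&q&\text{Rate}\\\hline
\eps>0\text{ fixed}&n-M+1&(h/n)^{s-t}\\
\eps=0&n-M+1&(h\log n/n)^{s-t}\\
\eps=0&\geq n\log n&(h/n)^{s-t}\\\hline
\end{array}$$
For operators satisfying Hypothesis \ref{hyp2}, the last two lines include the spaces of \cite{IGS} with equispaced angles. Exact Trefftz spaces are covered as well.
\begin{cor}
On every bounded open convex set $K\subset\R^d$, the harmonic polynomials of degree at most $n$ approximate a harmonic function $u\in H^s(K)$ with an $H^t$ error at most $C(K,s)n^{t-s}\|u\|_{H^s(K)}$, for $n\geq\max(2,s-1)$. For $\Delta+\kappa^2$ with $\kappa>0$ constant, the $N_n$ plane waves $e^{\lambda_l\cdot x}$ given by Lemma \ref{lm:regular}(b) with $\kappa_1=\kappa$ satisfy \eqref{eq:goal} for $h\leq h_0(\kappa,d)$.
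\end{cor}
\begin{proof}
For $\Lo=\Delta$, the space $\KK_n$ consists of the harmonic polynomials and is invariant under translations and dilations. For $\Delta+\kappa^2$ and $\eps=0$, the GPWs are the plane waves whatever $q$ is, so we may take $q$ so large that $n_*=n$.
\end{proof}

\section{Test cases and sharpness}\label{sec:tests}
We test Theorem \ref{thm:hp} on examples that can be analyzed exactly. They concern in turn the rate, the normalization and Hypothesis \ref{hyp2}.

\subsection{Optimality of the rate}
Since $N_n$ is of order $n^{d-1}$, the next result shows that \eqref{eq:goal} is optimal among all spaces of the same dimension, for every operator.
\begin{prop}\label{pr:width}
Assume Hypothesis \ref{hyp2} and $0\leq t<s$. There are $h_1,c>0$, depending only on $\Lo$, $s$ and $\rho$, such that for every $(h,\rho)$-element with $h\leq h_1$ and every space $\mathbb W\subset H^t(K)$ of dimension $p\geq1$, some non-zero solution $u\in H^s(K)$ satisfies
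$$\inf_{v\in\mathbb W}\|u-v\|_{H^t(K)}\geq c\,\big(hp^{-1/(d-1)}\big)^{s-t}\|u\|_{H^s(K)} .$$
\end{prop}
\begin{proof}
Rescale $K$ to unit size. Let $\Psi$ be the inverse Fourier transform of $\xi_1^{M+1}/\sigma(\xi)$. Away from $0$ it is homogeneous of degree $-d-1$ and solves $\sigma(\partial)\Psi=0$, so it is analytic. As $\xi_1^{M+1+t}/\sigma$ is not a polynomial, $\partial_1^t\Psi$ vanishes identically on no ball. Its $L^2$ norm on the balls of radius $\rho$ in $\{1\leq|x|\leq3\}$ is therefore bounded below.

Let $a\geq7$ and $\mu:=Cap^{1/(d-1)}$. For $C$ large there are points $y_0,\dots,y_p$ at distance $1/\mu$ from $K$ and at mutual distances at least $a/\mu$: take them on well separated rays. If $x_i\in\overline K$ is closest to $y_i$, the ball $B^i:=(1-1/\mu)x_i+B_{\rho/\mu}$ lies in $K$ and within $3/\mu$ of $y_i$. These balls are disjoint. For $b\in\C^{p+1}$ let $u_0:=\sum b_i\Psi(\mu(\cdot-y_i))$.

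On $K$, the derivatives of order $j$ of $\Psi(\mu(\cdot-y_i))$ are bounded by $C\mu^j(1+\mu|x-y_i|)^{-d-1}$. Schur's test gives $\|u_0\|_{H^j(K)}\leq C\mu^{j-d/2}|b|$ for $j\leq s$. On $B^i$, the $i$-th term of $\partial_1^tu_0$ has $L^2$ norm at least $c\mu^{t-d/2}|b_i|$, and the $k$-th term at most $C\mu^{t-d/2}(\mu|y_i-y_k|)^{-d-1}|b_k|$. Moreover $\sum_{k\neq i}(\mu|y_i-y_k|)^{-d-1}\leq Ca^{-d-1}$. For a fixed large $a$ we deduce $\|\partial_1^tu_0\|_{L^2(K)}\geq c\mu^{t-d/2}|b|$.

Let $\tilde u_0$ be the extension of $u_0|_K$ from Appendix \ref{app:geo}. Then $u:=u_0-E\big((L-\sigma(\partial))\tilde u_0\big)$ solves $Lu=0$ in $K$, and $\|u-u_0\|_{H^j(K)}\leq Ch\|u_0\|_{H^j(K)}$. For $h$ small we obtain a space of solutions of dimension $p+1$ on which $|u|_{H^t}\geq c\mu^{t-s}\|u\|_{H^s}$. In the original variables this gives $\|u\|_{H^t}\geq c(h/\mu)^{s-t}\|u\|_{H^s}$. Some non-zero element of this space is $H^t$-orthogonal to $\mathbb W$.
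\end{proof}

\subsection{The normalization $\eps=0$}
In this subsection $d=M=2$, $\eps=0$, and $\lambda_l=\ii(\cos\theta_l,\sin\theta_l)$ with $\theta_l=2\pi l/(2n+1)$. This set is regular by Lemma \ref{lm:regular}(c).

In the experiments of \cite{IGS}, where $n\leq5$, the constant appeared not to depend on $n$. Our first test case lies within the hypotheses of that article and shows that the constant can grow at any exponential rate. For $\eps=1$, Proposition \ref{pr:holo} with $m=n$ excludes this.
\begin{prop}
Let $\Lo=\Delta$ and $q=n-1$. For every $B>1$ there is an entire harmonic function $u$ such that, if $u_a\in\V$ and $|u-u_a|\leq C_n|x|^{n+1}$ near $0$ for each $n$, then $\limsup C_n^{1/n}\geq B$.
\end{prop}
\begin{proof}
Let $f_\theta$ solve $f''=f\sin^2\theta$ with $f(0)=1$ and $f'(0)=\ii\cos\theta$, and write $\log f_\theta=\sum\pi_j(\theta)x_1^j$. Then $U_\theta:=e^{\ii x_2\sin\theta}f_\theta(x_1)$ is harmonic, and $\varphi_l=\exp T_n\log U_{\theta_l}$. The function $y=f_\theta'/f_\theta$ satisfies $y''=-2yy'$, $y(0)=\ii\cos\theta$ and $y'(0)=1$. So $\pi_{n+1}$ is a trigonometric polynomial of degree less than $n$.

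Take $u=U_{\ii T}$ with $T>0$. By \eqref{eq:free}, $u_a=\sum c_l\varphi_l$, where $\sum c_lF(\theta_l)=F(\ii T)$ for all trigonometric polynomials $F$ of degree at most $n$. In particular $|c|_1\leq(2n+1)e^{nT}$. The coefficient of $x_1^{n+1}$ in $\varphi_l$ is $-\pi_{n+1}(\theta_l)+O(1/n!)$. Its coefficient in $u-u_a$ is therefore $\pi_{n+1}(\ii T)+o(1)$. Finally $f_\theta=\sin(\theta+\ii x_1\sin\theta)/\sin\theta$, so $f_{\ii T}$ has a zero of modulus $T/\sinh T$. Hence $\limsup|\pi_{n+1}(\ii T)|^{1/n}\geq\sinh T/T$, which exceeds $B$ for $T$ large.
\end{proof}

The second test case concerns the best approximation. Together with Proposition \ref{pr:width}, it shows that for $\eps=0$ the effective degree $n_*$ in Theorem \ref{thm:hp} is sharp up to a constant factor, for all $q$.
\begin{prop}\label{pr:log}
Let $\Lo=(\partial_1-\ii\partial_2)^2$, $K=(-a,a)^2$ with $a\leq1/4$, and $0\leq t<s$. There is $c>0$ such that, for $D$ large and $2\le n\leq D$, some non-zero solution $u$ satisfies
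$$\inf_{v\in\V}\|u-v\|_{H^t(K)}\geq c\Big(\frac{\log D}{D}\Big)^{s-t}\|u\|_{H^s(K)} .$$
\end{prop}
\begin{proof}
Let $z:=x_2+\ii x_1$. The exact solutions with plane wave Cauchy data, and the GPWs, are
$$U_l=e^{\ii z\sin\theta_l}(1+\ii e^{-\ii\theta_l}x_1),\qquad\varphi_l=e^{\ii z\sin\theta_l}\,\Phi(-\ii e^{-\ii\theta_l}x_1),\qquad\Phi(\tau):=\exp\Big(-\sum_{k=1}^D\frac{\tau^k}k\Big).$$

\emph{The coefficients of $\Phi$.} Write $\exp(\sum_{k>D}\tau^k/k)=\sum a_j\tau^j$, so that $\Phi_j=a_j-a_{j-1}$. Differentiation gives $ja_j=\sum_{k\leq j-D-1}a_k$. Thus $a_j=0$ for $1\leq j\leq D$, and $a_j=1/j$ for $D<j\leq2D+1$. For $j=D+1+k$ with $D<k\leq2D+1$, the same relation gives
$$j(j-1)\Phi_j=\frac Dk-\sum_{i=D+1}^{k-1}\frac1i ,$$
which decreases by at least $1/(2D)$ at each step. Hence $|\Phi_j|\geq cD^{-3}$ for $D<j\leq3D+2$, with at most one exception $j_0\geq2D+2$.

\emph{The size of the combinations.} Let $v=\sum c_l\varphi_l$ and $\hat c_j:=\sum c_le^{-\ii j\theta_l}$. In the variables $(x_1,z)$, the coefficients of $x_1^j$ and $zx_1^j$ in $v$ have moduli $|\Phi_j\hat c_j|$ and $|\Phi_j||\hat c_{j-1}-\hat c_{j+1}|/2$. The former control $\hat c_j$ for $D<j\leq3D+2$, $j\neq j_0$. The latter, for $j=j_0-1$, then controls $\hat c_{j_0}$. These indices cover all residues modulo $2n+1$, so $|c|_1\leq C^D\max_{|\beta|\leq3D+2}|v_\beta|$.

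Let $N:=6D+4$ and $r\leq a$. For $|\beta|\le N$ we have $r^{|\beta|}|v_\beta|\leq C^Nr^{-1}\|T_Nv\|_{L^2(B_r)}$. Using \eqref{eq:cauchy} and $\|v\|_{1/2}\leq C|c|_1$, we get
$$|c|_1\leq C^Nr^{-N/2}\big(r^{-1}\|v\|_{L^2(K)}+r^N|c|_1\big)$$
with an absolute constant $C$. For a fixed small $r$ the last term is absorbed. So $|c|_1\leq B^D\|v\|_{L^2(K)}$, with $B\geq1$ depending only on $a$.

\emph{Conclusion.} Let $\eta:=\min(a,1/(2B))$, and choose an integer $k_0\leq CD/\log D$ with $k_0!\geq(2B)^D$. On $K':=K\cap\{|x_1|<\eta\}$ we have $|\varphi_l-U_l|\leq C\eta^D$, and $U_l$ is within $C/k_0!$ of its Taylor polynomial of degree $k_0$ in $x_1$. Thus on $K'$ every $v\in\V$ is within $C2^{-D}\|v\|_{L^2(K)}$ of a polynomial of degree at most $k_0$ in $x_1$, with coefficients depending on $x_2$.

Take $u:=e^{kz}=e^{kx_2}e^{\ii kx_1}$ with $k:=2\pi(k_0+1)/\eta$. The interval $(-\eta,\eta)$ consists of $2k_0+2$ periods of $\cos kx_1$. A real polynomial of degree at most $k_0$ keeps its sign on at least half of them, and on each of these its squared $L^2$ distance to $\cos kx_1$ is at least $\pi/(2k)$. The total is at least $\eta/4$. Integrating in $x_2$, the $L^2(K)$ projection $v$ of $u$ on $\V$ satisfies
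$$\|u-v\|_{L^2(K)}\geq\big(\sqrt{\eta/(8a)}-C2^{-D}\big)\|u\|_{L^2(K)}\geq c\|u\|_{L^2(K)}$$
for $D$ large. Finally $\partial_2\V\subset\V$ and $\partial_2^tu=k^tu$. So for every $v\in\V$ we have $\|u-v\|_{H^t}\geq ck^t\|u\|_{L^2}\geq c'k^{t-s}\|u\|_{H^s}$.
\end{proof}
This operator is elliptic, but its symbol is a degenerate quadratic form. We do not know whether the best approximation also loses the logarithm for some non-degenerate symbol.

\subsection{Analyticity and ellipticity}
Neither part of Hypothesis \ref{hyp2} can be deleted from Theorem \ref{thm:hp}. In the two examples below $\eps=0$, and convergence as $n\to\infty$ fails on arbitrarily small elements.

First let $u:=e^{\ii x_1}(1+e^{-1/|x|^2})$ and $\Lo:=\Delta-\Delta u/u$. This operator is elliptic, with smooth coefficients that have the same Taylor series at $0$ as those of $\Delta+1$. For $\Lambda\subset\ii\mathbb S^{d-1}$ its GPWs are therefore plane waves. Any $L^2(K)$ limit of their combinations solves $\Delta v+v=0$, so it is analytic. The solution $u$ is not.

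Next let $\Lo:=(\partial_1+2x_1\partial_2)^2-1$ and $\Lambda:=\{(\pm1,\zeta),\ \zeta^{n+1}=1\}$, a regular set by discrete Fourier inversion. The GPWs are the exact solutions $e^{\pm x_1+\zeta(x_2-x_1^2)}$. For $a\leq1$ and $-a-a^2<b<-a$, the parabola $x_2-x_1^2=b$ meets $K=(-a,a)^2$ in two arcs. On almost every parabola, an $L^2(K)$ limit of elements of the spaces $\V$ is a combination of $e^{\pm x_1}$ with the same coefficients on both arcs. This fails for the smooth solution $e^{x_1}F(x_2-x_1^2)\mathbf 1_{x_1>0}$, where $0\neq F\in\mathcal C_c^\infty(-a-a^2,-a)$.

\section{Conclusion}
The steps listed in the introduction lead to the following results.
\begin{enumerate}
\item At a fixed order $n$, for any $M$ and $d$, the GPWs reproduce $\KK_n$ exactly when their wave vectors are $n$-determining. This is possible with $p=N_n$ and $q=n-M+1$, and not with fewer functions.
\item For elliptic operators with analytic coefficients on small convex elements, the same $p$ and $q$ give the optimal rate $(h/n)^{s-t}$ for any fixed $\eps>0$.
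\item For $\eps=0$ and minimal $q$ the rate is at worst $(h\log n/n)^{s-t}$. Taking $q$ of order $n\log n$ restores the optimal rate, and this is necessary in general.
\end{enumerate}
These are local approximation results. We have not tracked how $h_0$ and $C$ depend on the wavenumber, so elements that contain many wavelengths are not covered. The conditioning of the bases and the $hp$ analysis of a complete Galerkin scheme are also left open.

\appendix
\section{Three classical results}\label{app:pde}
\begin{lmm}[Cauchy--Kovalevskaya]\label{lm:CK}
Under Hypothesis \ref{hyp2} there are $r_0,\vartheta\in(0,1)$ and $C$ with the following property. Let $r\leq r_0$, $y\in\overline B_{r_0}$, let $\nu$ be a real unit vector, and let $F$ be holomorphic and bounded on $y+\BB_r$. There is a unique holomorphic $U$ on $y+\BB_{\vartheta r}$ such that $\Lo U=0$ and $U-F$ vanishes to order $M$ on $\{(x-y)\cdot\nu=0\}$. It satisfies $|U|\leq C\sup|F|$.
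\end{lmm}
\begin{proof}
Choose $r_0$ so that on $\BB_{2r_0}$ the $\alpha_\beta$ are holomorphic and bounded, and $|\sum_{|\beta|=M}\alpha_\beta\nu^\beta|$ is bounded below uniformly in $\nu$. Map $y+\BB_r$ onto $\BB_1$ and $\nu$ to $e_1$, and divide the equation by the coefficient of $\partial_1^M$. The new coefficients are bounded independently of $r$, $y$ and $\nu$. In the Cauchy--Kovalevskaya theorem \cite[Section 9.4]{Hor}, the domain of existence and the bound on the solution depend only on that bound, on $d$ and on $M$.
\end{proof}

Let $\mathcal E$ be a fundamental solution of the elliptic operator $\sigma(\partial)$. By elliptic regularity, $f\mapsto\chi\,\mathcal E*(\chi f)$ is bounded from $H^{j-M}$ to $H^j$, for every $j$ and every $\chi\in\mathcal C_c^\infty$.
\begin{lmm}\label{lm:E}
Let the $\alpha_\beta$ be $\mathcal C^\infty$, $\sigma$ be elliptic and $R\geq3$. For $h$ below a threshold depending on $\Lo$ and $R$, there is a linear map $E:H^{-M}(\R^d)\to L^2(\R^d)$, bounded uniformly in $h$, such that $LEf=f$ in $B_R$. Moreover $\|Ef\|_{H^j(B_1)}\leq C_j\|f\|_{H^{j-M}}$ for all $j\geq0$, with $C_j$ independent of $h$.
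\end{lmm}
\begin{proof}
Take $\chi=1$ on $B_R$ and $E_0f:=\chi\,\mathcal E*(\chi f)$. The operator $X:=\chi(L-\sigma(\partial))E_0$ has norm $O(h)$ on $H^{-M}$, and $LE_0f=f+Xf$ in $B_R$. Set $E:=E_0(I+X)^{-1}$. The last bound is the interior estimate for $L$, which is uniformly elliptic on $B_2$ with coefficients bounded in $\mathcal C^\infty$.
\end{proof}

\begin{lmm}\label{lm:ext}
Under Hypothesis \ref{hyp2}, after reducing $r_0$ and $\vartheta$, every solution $w\in L^2(B_r)$ of $\Lo w=0$ with $r\leq r_0$ extends holomorphically to $\BB_{\vartheta r}$, with $\|w\|_{\vartheta r}\leq Cr^{-d/2}\|w\|_{L^2(B_r)}$.
\end{lmm}
\begin{proof}
This is the analyticity theorem \cite{MN}. We check the uniformity in $r$ with the parameter trick used for instance in \cite{Ang}. Rescale with $h=r$, and fix an integer $k>\max(M,d/2)$. The interior estimate gives $\|w\|_{H^k(B_{1/2})}\leq C\|w\|_{L^2(B_1)}$. Take a real $\chi\in\mathcal C_c^\infty(B_{1/4})$ with $\chi(0)=1$, and $\tilde\chi\in\mathcal C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$.

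For small $\zeta\in\R^d$, the function $w_\zeta(x):=w(x+\chi(x)\zeta)$ solves a transformed equation $L_\zeta w_\zeta=0$, with $L_\zeta=L$ outside $\supp\chi$. The coefficients of $L_\zeta-\sigma(\partial)$ extend holomorphically to small $\zeta\in\C^d$, and are $O(r+|\zeta|)$ in $\mathcal C^k$. The compactly supported function $y=w_\zeta-w$ satisfies
$$y=\tilde\chi\,\mathcal E*\big[(\sigma(\partial)-L_\zeta)y+(L-L_\zeta)w\big].$$
For $r\leq r_0$ and $\zeta\in\BB_\vartheta$, the right hand side is a uniform contraction of $H^k_0(B_{1/2})$ that depends holomorphically on $\zeta$. Its fixed point $y_\zeta$ is holomorphic in $\zeta$, with norm at most $C\|w\|_{L^2(B_1)}$. The extension is $\zeta\mapsto w(0)+y_\zeta(0)$.
\end{proof}

\section{Convex elements}\label{app:geo}
Let $K$ be a $(1,\rho)$-element. Its Lipschitz character is controlled by $\rho$ and $d$. Stein's extension operator \cite[Chapter VI]{Stein}, followed by a cut-off, thus gives a linear extension $u\mapsto\tilde u$ with $\supp\tilde u\subset B_2$ and $\|\tilde u\|_{H^j(\R^d)}\leq C(j,\rho,d)\|u\|_{H^j(K)}$ for all $j\geq0$.
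\begin{lmm}\label{lm:whitney}
Let $\mu\geq1$ and $\delta:=\dist(\cdot,K)+1/\mu$. There are at most $C\mu^d$ functions $\chi_i\in\mathcal C_c^\infty$ whose supports meet $\overline B_2\setminus K$ and whose sum is $1$ near that set, such that $\sum_i|\partial^\beta\chi_i|\leq C_\beta\delta^{-|\beta|}$ and $\operatorname{diam}\supp\chi_i\leq\min_{\supp\chi_i}\delta$. Moreover, every $F\in H^k(\R^d)$ supported in $\overline B_2\setminus K$, $k\geq0$, satisfies
\begin{equation}\label{eq:hardy}
\|\delta^{-k}F\|_{L^2}\leq C(k,\rho,d)\|F\|_{H^k}.
\end{equation}
\end{lmm}
\begin{proof}
The first part is Whitney's construction. Take a maximal family of disjoint balls $B(x_i,\delta(x_i)/20)$. Since $\delta$ is $1$-Lipschitz, the balls $B(x_i,\delta(x_i)/8)$ cover $\R^d$, and the balls $B(x_i,\delta(x_i)/4)$ have bounded overlap. Take bump functions equal to $1$ on the former and supported in the latter, divide them by their sum, and keep those whose support meets $\overline B_2\setminus K$. Their number is bounded by comparing volumes.

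For \eqref{eq:hardy}, let $r_K(e)\in[\rho,1]$ be the radius of $K$ in the unit direction $e$. The gauge of $K$ is $1/\rho$-Lipschitz, so $\dist(re,K)\geq\rho(r-r_K(e))$. On almost every ray $F$ vanishes for $r<r_K(e)$. Apply the one-dimensional Hardy inequality $k$ times on $r_K(e)<r<2$, where the Jacobian $r^{d-1}$ is bounded above and below, and integrate in $e$.
\end{proof}

\end{document}
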